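\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\debar}{\bar{\partial}}

\title{Limits of unregularized residue integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f=(f_1,\ldots,f_p)$ define a complete intersection on a reduced complex space of pure dimension $n$, and let $I(\epsilon)$ be the integral of $\varphi/(f_1\cdots f_p)$ over the tube $\{|f_j|^2=\epsilon_j\}$. Coleff and Herrera asked whether $I(\epsilon)$ has a limit as $\epsilon\to0$, and Passare and Tsikh showed that it need not. The general limit theorems proved since then concern smooth averages of $I$ or special paths. We prove that $I$ itself tends to the Coleff-Herrera current, at a H\"older rate, as long as $\epsilon$ keeps away from a fixed subanalytic set of dimension less than $p$. For a finite map germ of $\C^n$ we determine when no exceptional set is needed: the unrestricted limit exists for all test forms and all powers of the denominator if and only if the discriminant of $f$ consists of coordinate hyperplanes and binomial hypersurfaces. In all other cases, no fixed finite degree of smoothness of the cut-off functions guarantees convergence.
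\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a reduced complex space of pure dimension $n$ and let $f=(f_1,\ldots,f_p)$ be a holomorphic mapping on $X$ defining a complete intersection, so that $V=f^{-1}(0)$ has codimension $p$. For a test form $\varphi$ of bidegree $(n,n-p)$ and an integer $k\geq1$, the residue integral is
\begin{equation}\label{resint}
I_k^\varphi(\epsilon)=\int_{T(\epsilon)}\frac{\varphi}{(f_1\cdots f_p)^k},
\qquad T(\epsilon)=\{|f_1|^2=\epsilon_1,\ldots,|f_p|^2=\epsilon_p\}.
\end{equation}
When $p=1$ it has a limit as $\epsilon\to0$ by a theorem of Herrera and Lieberman, \cite{HL}. For general $p$, Coleff and Herrera proved in \cite{CH} that there is a limit along admissible paths, on which $\epsilon_j/\epsilon_{j+1}^{q}\to0$ for all $j<p$ and all $q$. The limit is the action on $\varphi$ of the Coleff-Herrera current of $(f_1^k,\ldots,f_p^k)$, which we denote by $R_k$. They asked whether the restriction to admissible paths can be dropped. Passare and Tsikh, \cite{PT}, showed that it cannot, already for two polynomials in $\C^2$. Bj\"ork then found large families of counterexamples, including some where the residue integral is unbounded; see \cite{Bj}.

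The difficulty can be avoided by averaging. Passare, \cite{P}, replaced \eqref{resint} by
\begin{equation}\label{smooth}
\int_X\debar\chi(|f_1|^2/\epsilon_1)\wedge\cdots\wedge\debar\chi(|f_p|^2/\epsilon_p)\wedge\frac{\varphi}{(f_1\cdots f_p)^k},
\end{equation}
where $\chi$ is smooth, $0$ near $0$ and $1$ near $\infty$. He proved convergence along the paths $\epsilon_j=\delta^{s_j}$ for $s$ outside finitely many hyperplanes. Samuelsson, \cite{S1}, discovered that for $p=2$ the integral \eqref{smooth} converges with no restriction on $\epsilon$. This was extended to all $p$ by Bj\"ork and Samuelsson, \cite{BS}; see also \cite{LS}. These theorems say that $c\mapsto I_k^\varphi(c_1\epsilon_1,\ldots,c_p\epsilon_p)$ tends to a constant as a distribution. That is compatible with large and rapid oscillations, and so it does not tell us for which $\epsilon$ the residue integral is close to the residue current.

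In this paper we return to the integral \eqref{resint}. Our first result, Theorem \ref{main}, is that the question of Coleff and Herrera has a positive answer away from a real hypersurface of radii. For each compact $K\subset X$ there is a subanalytic set $\Sigma\subset(0,\infty)^p$ of dimension less than $p$ such that
\begin{equation}\label{introest}
|I_k^\varphi(\epsilon)-R_k.\varphi|\leq C\|\varphi\|_N\frac{|\epsilon|^{\omega}}{d_\Sigma(\epsilon)^N}
\end{equation}
for small $\epsilon$ and all $\varphi$ supported in $K$. Here $d_\Sigma$ is the distance to $\Sigma$ in the coordinates $\log\epsilon_j$, truncated at $1$, and neither $\Sigma$ nor $\omega>0$ depends on $k$ or $\varphi$. It follows that the unrestricted limit exists once a set of density zero has been removed. It also follows that the limit exists along $\epsilon_j=c_j\delta^{s_j}$ for \emph{every} $s$ and almost every $c$. When $p=2$, convergence can fail only if one of finitely many quotients $\epsilon_2/\epsilon_1^r$ accumulates at one of finitely many positive values. The behavior found by Passare and Tsikh in their example is thus the worst possible for two functions, as far as the location of the bad radii is concerned. For $p\geq3$ the set $\Sigma$ is in general curved in logarithmic coordinates.

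Our second result, Theorem \ref{crit}, settles when $\Sigma$ can be dispensed with in the classical case of a point residue. Let $f\colon(\C^n,0)\to(\C^n,0)$ be finite and let $D$ be its discriminant, i.e., the germ of its set of critical values. Then $I_k^\varphi$ has an unrestricted limit for all $k$ and $\varphi$ if and only if
\begin{equation}\label{binom}
D\setminus\{w_1\cdots w_n=0\}\subset\bigcup_{(m,c)}\{w^m=c\}
\end{equation}
for some finite set of pairs $(m,c)\in(\Z^n\setminus\{0\})\times\C^*$. We then call $D$ \emph{binomial}. If $D$ is not binomial, then $I_k^\varphi$ is unbounded for some $k$ and $\varphi$. Moreover, for every $M$ the integral \eqref{smooth} is then unbounded for some $k$, $\varphi$ and $\chi\in C^M$. Hence $C^\infty$ cannot be replaced by any fixed $C^M$ in the theorems of \cite{S1} and \cite{BS}. The criterion concerns all $k$ at once. We do not have one for a single $k$, nor for $p<n$.

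Several ingredients come from earlier work. The degree argument in Lemma \ref{division} is a form of the ones in \cite{S1} and \cite{S2}. Proposition \ref{sard} is a quantitative Sard theorem in the spirit of Kurdyka, Orro and Simon, \cite{KOS}, and it rests on the preparation theorem of Parusi\'nski, \cite{Pa}, and Lion and Rolin, \cite{LR}. The fractional power series in Section \ref{point} are obtained by Jung's classical method.

Section \ref{outline} outlines the proof of \eqref{introest} for two functions, and Section \ref{prel} fixes the notation. The set $\Sigma$ is constructed in Section \ref{tubes}, and the basic estimate is proved in Section \ref{monom}. Theorem \ref{main} and its consequences are in Section \ref{conv}, and Theorem \ref{crit} is in Section \ref{point}. We end with examples in Section \ref{examples}.

\section{Outline in the case of two functions}\label{outline}
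Put $y_j=\log\epsilon_j$ and $F_j=\log|f_j|^2$. By Stokes' theorem, $\partial I_1^\varphi/\partial y_1$ is the distribution
\[
\psi\mapsto\pm\int\psi(F_1,F_2)\,\frac{d\bar f_2}{\bar f_2}\wedge\frac{\debar\varphi}{f_1f_2}.
\]
We pass to a resolution, where $f_1$ and $f_2$ are monomials times units in local coordinates $z$. Since $f$ defines a complete intersection, the anti-holomorphic poles along $f_1=0$ cancel. We remove the holomorphic poles by integrating by parts in the angular variables only. Each step gains a factor $z_i$ or $\bar z_i$ and costs a derivative of $\psi$, and in the end the integrand has mass $\mathcal O(\epsilon_1^\omega)$.

To get a pointwise bound we must take the derivatives off $\psi$ again. This is done with vector fields that lift $\partial/\partial y_1$ and $\partial/\partial y_2$. In a chart of resonance, say $f_1=z_1$ and $f_2=z_1u(z_1,z_2)$, these fields become large near the points where $z_1=z_2\partial u/\partial z_2=0$. The unit $u$ takes only finitely many values $c$ at such points, and a tube that passes close to one of them has $\epsilon_2/\epsilon_1$ close to $|c|^2$. This is where $\Sigma$ comes from. Away from $\Sigma$ the gradient of the residue integral is small, so the integral is close to its own averages, and these converge.

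\section{Preliminaries and notation}\label{prel}
Smooth forms on $X$ are locally restrictions of smooth forms in an ambient manifold. For $\varphi$ supported in a given compact set we fix finitely many local embeddings, and we let $\|\varphi\|_N$ be the infimum of the $C^N$-norms of the local extensions. We write $y=\log\epsilon$ and $F=(\log|f_1|^2,\ldots,\log|f_p|^2)$. The integral \eqref{resint} is taken over $T(\epsilon)\cap X_{\rm reg}$, oriented so that
\begin{equation}\label{fubini}
\I(\psi):=\int_X\psi(F)\,dF_1\wedge\cdots\wedge dF_p\wedge\frac{\varphi}{(f_1\cdots f_p)^k}
=\int_{\R^p}\psi(y)\,I_k^\varphi(e^y)\,dy
\end{equation}
for $\psi\in C_c^\infty(\R^p)$. This also fixes the sign of $R_k$. Constants $C$, $c$ and exponents $N$ may change from line to line.

By subanalytic we always mean globally subanalytic. We use the standard properties of such sets: existence of subanalytic selections, decomposition into $C^1$ cells, and the inequality $\dim(\bar Y\setminus Y)<\dim Y$. They also hold for the larger class of sets definable in $\R_{\rm an,exp}$; see \cite{DM}. If the members of a subanalytic family lie in a fixed cube and have dimension at most $r$, then their $r$-dimensional volumes are uniformly bounded, and each can be covered by $C\delta^{-r}$ balls of radius $\delta\leq1$; see \cite{YC}.

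We also need the preparation theorem, \cite{Pa}, \cite{LR}. If $g$ is a subanalytic function on $Y\subset\R^{p-1}\times\R$, then $Y$ is a finite disjoint union of subanalytic cells such that on each open cell
\begin{equation}\label{prep}
g(x,t)=a(x)|t-\theta(x)|^{q_0}\,U\big(b_1(x)|t-\theta(x)|^{q_1},\ldots,b_r(x)|t-\theta(x)|^{q_r}\big).
\end{equation}
Here $a$, $b_i$ and $\theta$ are subanalytic, $t\neq\theta(x)$, and the $q_i$ are rational. The arguments of $U$ are bounded, and $U$ is analytic and non-vanishing near the closure of their range.

We call $\Sigma\subset(0,\infty)^p$ \emph{thin} if it is subanalytic, relatively closed and of dimension less than $p$. We put
\[
d_\Sigma(\epsilon)=\min\{1,\operatorname{dist}(\log\epsilon,\log\Sigma)\}.
\]
A \emph{slab} is a set $\{\epsilon;\,|m\cdot\log\epsilon|\leq C\}$ with $m\in\Z^p\setminus\{0\}$.

A \emph{monomial chart} is the closed unit polydisc $\Delta\subset\C^n$ together with functions $f_j=z^{\alpha_j}u_j$, where the $u_j$ are holomorphic and non-vanishing near $\Delta$. We let $A=(\alpha_{ji})$ be the $p\times n$ matrix of exponents, and we let $G_j$ be the row vector with entries
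\[
G_{ji}=\frac{z_i}{f_j}\frac{\partial f_j}{\partial z_i}=\alpha_{ji}+\frac{z_i}{u_j}\frac{\partial u_j}{\partial z_i}.
\]
Outside the coordinate hyperplanes we use the flat metric in the variables $\log|z_i|$ and $\arg z_i$, with volume element $dm$. Derivatives in these variables are called logarithmic. All logarithmic derivatives of $F$ of positive order are bounded on $\Delta$. For $a\in\R^p$, the gradient of $a\cdot F$ has length $2|\sum a_jG_j|$. We put
\[
\sigma(z)=\min\Big\{\Big|\sum_j a_jG_j(z)\Big|;\ a\in\R^p,\ |a|=1\Big\},
\]
which is a continuous subanalytic function on $\Delta$.

\section{Nearly singular tubes}\label{tubes}
We begin with a standard kind of consequence of the preparation theorem.

\begin{lemma}\label{logder}
Let $g$ be a subanalytic function on $Y\subset(0,\infty)^p$. There is a thin set $\Sigma$ such that $Y\setminus\Sigma$ is open, $g$ is $C^1$ there, and
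\[
\epsilon_l\,|\partial g/\partial\epsilon_l|\leq C|g|/d_\Sigma(\epsilon),\qquad \epsilon\in Y\setminus\Sigma,\quad l=1,\ldots,p.
\]
\end{lemma}

\begin{proof}
For each $l$ we apply \eqref{prep} with $t=\epsilon_l$. Take the union of the cells that are not open, the boundaries of the open cells, the graphs of all the functions $\theta$, and the set where $g$ is not $C^1$. Let $\Sigma$ be the part of its closure that lies in $(0,\infty)^p$. Differentiating \eqref{prep} gives $|\partial g/\partial\epsilon_l|\leq C|g|/|\epsilon_l-\theta|$. If $\theta\leq0$, then $|\epsilon_l-\theta|\geq\epsilon_l$. If $\theta>0$, then $|\log(\theta/\epsilon_l)|\geq d_\Sigma(\epsilon)$, and so $|\epsilon_l-\theta|\geq\epsilon_ld_\Sigma(\epsilon)/2$.
\end{proof}

\begin{prop}\label{sard}
For every monomial chart there are a thin set $\Sigma$ and $c>0$ such that
\begin{equation}\label{loj}
\sigma(z)\geq c\,d_\Sigma(\epsilon)\quad\text{whenever } z\in\Delta\cap T(\epsilon),\ \epsilon\in(0,\infty)^p.
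\end{equation}
If $A$ has rank less than $p$, then $\Sigma$ can be chosen inside a slab. If $A$ has rank $p$, then we can take $\Sigma=\emptyset$ after shrinking the chart.
\end{prop}

\begin{proof}
Let $Y$ be the set of $\epsilon$ for which the compact set $\Delta\cap T(\epsilon)$ is non-empty. Choose a subanalytic map $\epsilon\mapsto z(\epsilon)$ on $Y$ such that $z(\epsilon)$ minimizes $\sigma$ on this set. It is enough to prove \eqref{loj} for $z=z(\epsilon)$. Apply Lemma \ref{logder} to the real and imaginary parts of all the $z_i(\epsilon)$, and let $\Sigma$ be the union of the resulting thin sets. For $\epsilon\in Y\setminus\Sigma$ we can then write
\[
\epsilon_l\,\partial z_i/\partial\epsilon_l=\lambda_{il}\,z_i,\qquad|\lambda_{il}|\leq C/d_\Sigma(\epsilon),
\]
also when $z_i(\epsilon)=0$. Differentiating $F(z(\epsilon))=\log\epsilon$ shows that the matrix $2\operatorname{Re}(G\lambda)$ is the identity. For a real unit vector $a$ we get
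\[
1=2\operatorname{Re}(a^tG\lambda a)\leq C|a^tG|/d_\Sigma(\epsilon),
\]
which is \eqref{loj}.

If $m^tA=0$ for some $m\in\Z^p\setminus\{0\}$, then $m\cdot F$ is bounded on $\Delta$, so $Y$ lies in a slab. Intersecting $\Sigma$ with a sufficiently wide slab then leaves $d_\Sigma$ unchanged on $Y$. If $A$ has rank $p$, then $\sigma(0)>0$.
\end{proof}

\section{Estimates in monomial charts}\label{monom}
Fix a monomial chart, a thin set $\Sigma$ satisfying \eqref{loj}, and $\omega>0$ such that $2\omega\alpha_{li}\leq1$ for all $l$ and $i$. Fix also an index $j$. We say that $S\subset\{1,\ldots,n\}$ is \emph{free} if the columns of $A$ with indices in $S$ are linearly independent and $\alpha_{ji}=0$ for all $i\in S$. We write $z_{S^c}=\prod_{i\notin S}z_i$.

\begin{prop}\label{core}
Let $S$ be free, let $a$ be a smooth function with compact support in the interior of $\Delta$, and define a distribution on $\R^p$ by
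\[
\Lambda(\psi)=\int_\Delta\psi(F)\,a\,\frac{z_1\cdots z_n\,\bar z_{S^c}}{z^{k(\alpha_1+\cdots+\alpha_p)}}\,dm.
\]
There are $C$ and $N$, independent of $a$, with the following properties.
\begin{itemize}
\item[(a)] If $\psi$ is supported in the ball $B(y,1)$, then $|\Lambda(\psi)|\leq C\|a\|_N\|\psi\|_Ne^{\omega y_j}$.
\item[(b)] Outside $\log\Sigma$ the distribution $\Lambda$ is a smooth function, and
\[
|\Lambda(y)|\leq C\|a\|_N\,e^{\omega y_j}d_\Sigma(e^y)^{-N}.
\]
\end{itemize}
\end{prop}

\begin{proof}
A variable that divides some $f_l$ is bounded away from zero on the support of $\psi(F)$. Any other variable $z_i$ has $i\notin S$ and contributes the factor $|z_i|^2$. The integral is therefore absolutely convergent.

We first remove the poles. Consider an integral
\begin{equation}\label{term}
\int_\Delta(\partial^\beta\psi)(F)\,a'z^\mu\bar z^\nu\,dm
\end{equation}
with $a'$ smooth and $\mu_i\neq\nu_i$. The operator $\Theta_i=z_i\partial/\partial z_i-\bar z_i\partial/\partial\bar z_i$ is a constant multiple of $\partial/\partial\arg z_i$, and it multiplies $z^\mu\bar z^\nu$ by $\mu_i-\nu_i$. Hence \eqref{term} equals
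\[
\frac{1}{\nu_i-\mu_i}\int_\Delta\Theta_i\big((\partial^\beta\psi)(F)\,a'\big)z^\mu\bar z^\nu\,dm.
\]
Now $\Theta_iF_l=\Theta_i\log|u_l|^2$, so both $\Theta_iF_l$ and $\Theta_ia'$ are combinations of $z_i$ and $\bar z_i$ with smooth coefficients. Thus \eqref{term} is a sum of integrals of the same type, in each of which $\mu_i$ or $\nu_i$ has increased by one and the other exponents are unchanged.

Put $b_i=0$ for $i\in S$ and $b_i=1$ for $i\notin S$. We start with $\nu_i=b_i$, so $\nu_i\geq b_i$ at all stages. As long as $\mu_i+\nu_i<2b_i$ we therefore have $\mu_i<\nu_i$, and the step can be repeated. After finitely many steps we obtain a finite sum
\begin{equation}\label{reduced}
\Lambda(\psi)=\sum_\beta\int_\Delta(\partial^\beta\psi)(F)\,g_\beta\,dm,
\end{equation}
where the $g_\beta$ do not depend on $\psi$ and vanish near $\partial\Delta$. Their logarithmic derivatives of order $r\geq0$ are bounded by $C_r\|a\|_{N+r}|z_{S^c}|^2$.

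Next we claim that
\begin{equation}\label{mass}
\int_{\Delta\cap\{|F-y|\leq1\}}|z_{S^c}|^2\,dm\leq Ce^{\omega y_j}.
\end{equation}
Since $\alpha_{ji}=0$ for $i\in S$, we have $|z_{S^c}|\leq|z^{\alpha_j}|^{2\omega}\leq Ce^{\omega y_j}$ on the domain of integration. Moreover, $F=2A\log|z|+\mathcal O(1)$, and the columns in $S$ are independent. When the $z_i$ with $i\notin S$ are fixed, the condition $|F-y|\leq1$ thus confines $(\log|z_i|)_{i\in S}$ to a set of uniformly bounded diameter. The remaining factor $|z_{S^c}|$ is integrable in the other variables, and \eqref{mass} follows. Together with \eqref{reduced} it gives (a).

To prove (b), put $d=d_\Sigma(e^y)>0$. By \eqref{loj} we have $\sigma\geq cd/2$ where $|F-y|<d/2$. The Gram matrix $\Gamma$ of the gradients $\nabla F_l$ is at least $4\sigma^2$. On this set the vector fields
\[
L_l=\sum_r(\Gamma^{-1})_{lr}\nabla F_r
\]
are therefore defined, and each logarithmic derivative of their coefficients is bounded by a constant times a power of $1/d$. They satisfy $L_l(\psi(F))=(\partial_l\psi)(F)$. Let $\psi$ be supported in $B(y,d/2)$, and apply \eqref{reduced} to a derivative $\partial^\gamma\psi$. We move all derivatives off $\psi$ by integrating by parts with the $L_l$. By the first paragraph of the proof and the bounds on $g_\beta$, there are no boundary terms. Using \eqref{mass} we get
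\[
|\Lambda(\partial^\gamma\psi)|\leq C_\gamma\|a\|_{N_\gamma}d^{-N_\gamma}e^{\omega y_j}\sup|\psi|.
\]
So all derivatives of $\Lambda$ are measures in $B(y,d/2)$. Hence $\Lambda$ is smooth there, and we have bounds for the $L^1$-norms of its derivatives. Now (b) follows from the Sobolev inequality
\[
|\Lambda(y)|\leq C\sum_{|\gamma|\leq p}d^{|\gamma|-p}\|\partial^\gamma\Lambda\|_{L^1(B(y,d/2))}.\qedhere
\]
\end{proof}

\section{Convergence of residue integrals}\label{conv}
Every point of $V$ has a neighborhood $\mathcal U$ with the following two properties. It is embedded in some $\C^M$, with coordinates $\zeta$, in such a way that the $f_l$ are holomorphic functions of $\zeta$. Moreover,
\begin{equation}\label{dim}
\dim\{x\in\mathcal U;\ f_l(x)=0,\ l\in J\}\leq n-\#J\quad\text{for all }J\subset\{1,\ldots,p\}.
\end{equation}
Indeed, each of the remaining $p-\#J$ equations lowers the local dimension by at most one. By Hironaka's theorem, \cite{H}, we may assume that there is a proper map $\Pi\colon\tilde{\mathcal U}\to\mathcal U$ from a manifold such that the inverse image of $\mathcal U_{\rm sing}\cup\{f_1\cdots f_p=0\}$ is a divisor with normal crossings, and $\Pi$ is biholomorphic outside this divisor. Then $\tilde{\mathcal U}$ is covered by monomial charts in which the divisor consists of coordinate hyperplanes. We omit $\Pi^*$ from the notation. The hypothesis on $f$ enters only through the next lemma.

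\begin{lemma}\label{division}
Fix $j$ and a set $E$ of $n-p+1$ indices. In each of these charts,
\[
\bigwedge_{l\neq j}\frac{df_l}{f_l}\wedge d\zeta_E=\sum_{S\ \mathrm{free}}c_S\,z_{S^c}\,\frac{dz_1\wedge\cdots\wedge dz_n}{z_1\cdots z_n},
\]
where the $c_S$ are holomorphic near $\Delta$.
\end{lemma}

\begin{proof}
The left hand side is $c\,dz/(z_1\cdots z_n)$, where $c$ is the determinant with rows $G_l$, $l\neq j$, and $(z_i\partial\zeta_r/\partial z_i)_i$, $r\in E$. We group the monomials in the Taylor series of $c$ according to the set $S$ of variables that they do not contain. It is then enough to show that $c$ vanishes on $\{z_i=0,\,i\in S\}$ if $S$ is not free.

On this subspace, the column with index $i\in S$ consists of the numbers $\alpha_{li}$, $l\neq j$, followed by zeros. So $c$ vanishes there if the corresponding columns of $A$ are dependent.

Suppose instead that $\alpha_{ji}>0$ for some $i\in S$. Put $J=\{l;\,\alpha_{li}>0\}$, which contains $j$. By \eqref{dim}, the restriction of $\zeta$ to $\{z_i=0\}$ has rank at most $n-\#J$. The $n-\#J+1$ functions $f_l$, $l\notin J$, and $\zeta_r$, $r\in E$, therefore have dependent differentials on this hyperplane. The $i$th entries of the corresponding rows vanish on the hyperplane, so these rows are dependent at its generic points. Hence $c=0$ on $\{z_i=0\}$.
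\end{proof}

\begin{thm}\label{main}
Let $f=(f_1,\ldots,f_p)$ define a complete intersection on a reduced complex space $X$ of pure dimension $n$, and let $K\subset X$ be compact. There are $\omega,\epsilon_0>0$ and a thin set $\Sigma$, contained in a finite union of slabs, with the following property. For every $k\geq1$ there are $C$ and $N$ such that, for all $\varphi\in\D_{n,n-p}(X)$ supported in $K$, the residue integral is defined and smooth on $(0,\epsilon_0)^p\setminus\Sigma$ and satisfies
\[
|I_k^\varphi(\epsilon)-R_k.\varphi|\leq C\|\varphi\|_N\,|\epsilon|^\omega\,d_\Sigma(\epsilon)^{-N}.
\]
\end{thm}

\begin{proof}
A compact set disjoint from $V$ does not meet $T(\epsilon)$ when $\epsilon$ is small. After a fixed partition of unity we may thus assume that $K$ lies in a neighborhood $\mathcal U$ as above. Cover $\Pi^{-1}(K)$ by the interiors of finitely many monomial charts, small enough for Proposition \ref{sard}. Let $\Sigma$ be the union of their thin sets, and choose $\omega$ as in Section \ref{monom} for all these charts.

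If $\epsilon\notin\Sigma$, then $\sigma>0$ on $T(\epsilon)$ in each chart. So $dF$ is surjective already on the span of the real and imaginary parts of the fields $z_i\partial/\partial z_i$. Hence, near $\Pi^{-1}(K)$, the tube in $\tilde{\mathcal U}$ is a manifold transversal to the components of the divisor. It follows that \eqref{resint} converges absolutely, can be computed in $\tilde{\mathcal U}$, and is smooth outside $\Sigma$.

Let $\I$ be the distribution in \eqref{fubini}. By Stokes' theorem on $\tilde{\mathcal U}$, and for bidegree reasons,
\[
\frac{\partial\I}{\partial y_j}(\psi)=\pm\int\psi(F)\bigwedge_{l\neq j}\frac{d\bar f_l}{\bar f_l}\wedge\frac{\debar\varphi}{(f_1\cdots f_p)^k}.
\]
Write $\debar\varphi=\sum_E\varphi_E\wedge d\bar\zeta_E$, where the $\varphi_E$ are smooth $(n,0)$-forms. We insert a partition of unity on $\tilde{\mathcal U}$ and use the conjugate of Lemma \ref{division}. This shows that $\partial\I/\partial y_j$ is a finite sum of distributions $\Lambda$ as in Proposition \ref{core}, with $\|a\|_N\leq C\|\varphi\|_{N+1}$.

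Let $\psi_1\geq0$ be smooth with support in the unit ball and integral $1$. For $0<\delta\leq1$ put $\psi_\delta(y)=\delta^{-p}\psi_1(y/\delta)$ and $\I_\delta=\I*\psi_\delta$. By Proposition \ref{core}(a),
\[
|\partial\I_\delta/\partial y_j|\leq C\|\varphi\|_N\,\delta^{-N}e^{\omega y_j}.
\]
Integrating in one variable at a time, we see that $\I_\delta(y)$ has a limit $\ell$ when all $y_j\to-\infty$, and that
\begin{equation}\label{avg}
|\I_\delta(\log\epsilon)-\ell|\leq C\|\varphi\|_N\,\delta^{-N}|\epsilon|^\omega.
\end{equation}
The limit does not depend on $\delta$, because $\I_\delta*\psi_{\delta'}=\I_{\delta'}*\psi_\delta$.

Now let $\epsilon\notin\Sigma$ and take $\delta=d_\Sigma(\epsilon)/2$. By Proposition \ref{core}(b), the gradient of $\I$ is at most $C\|\varphi\|_N|\epsilon|^\omega\delta^{-N}$ in $B(\log\epsilon,\delta)$. The same bound therefore holds for $|I_k^\varphi(\epsilon)-\I_\delta(\log\epsilon)|$. With \eqref{avg} this gives the desired estimate, with $\ell$ in place of $R_k.\varphi$.

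Finally, along an admissible path $|m\cdot\log\epsilon|\to\infty$ for every $m\neq0$. Since $\Sigma$ lies in finitely many slabs, $d_\Sigma$ is eventually $1$ on such a path. Hence $\ell=R_k.\varphi$.
\end{proof}

The proof does not use the limit theorems in \cite{CH} or \cite{BS}. In particular it shows anew that the limit along admissible paths exists.

\begin{cor}\label{ae}
With the hypotheses of Theorem \ref{main}, the following holds for test forms supported in $K$.
\begin{itemize}
\item[(a)] For each $k$ there are $\eta>0$ and a set $\mathcal E$, independent of $\varphi$, such that $I_k^\varphi(\epsilon)=R_k.\varphi+\mathcal O(|\epsilon|^{\omega/2})$ as $\epsilon\to0$ outside $\mathcal E$. The proportion of the box $\prod_j[\epsilon_j,2\epsilon_j]$ that is covered by $\mathcal E$ is $\mathcal O(|\epsilon|^\eta)$.
\item[(b)] For each $s\in(0,\infty)^p$ there is a closed subset $\Sigma_s$ of $(0,\infty)^p$, of dimension less than $p$, such that for $c\notin\Sigma_s$ and all $k$ and $\varphi$,
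\[
I_k^\varphi(c_1\delta^{s_1},\ldots,c_p\delta^{s_p})\to R_k.\varphi,\qquad\delta\to0^+.
\]
\item[(c)] If $p=2$, there are finitely many pairs $(r,c)$ of positive numbers, with $r$ rational, such that $I_k^\varphi(\epsilon)\to R_k.\varphi$ for all $k$ and $\varphi$ along every sequence $\epsilon\to0$ on which no quotient $\epsilon_2/\epsilon_1^r$ accumulates at the corresponding $c$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), take $\eta=\omega/(2N)$ and $\mathcal E=\{\epsilon;\,d_\Sigma(\epsilon)\leq|\epsilon|^\eta\}$. The sets $\{c\in[1/3,6]^p;\,(c_j\epsilon_j)_j\in\Sigma\}$ form a subanalytic family and have dimension less than $p$. Their $\delta$-neighborhoods therefore have volume at most $C\delta$, uniformly in $\epsilon$.

For (b), the set of $(c,\delta)$ with $0<\delta<1$ and $(c_j\delta^{s_j})_j\in\Sigma$ is definable in $\R_{\rm an,exp}$ and has dimension at most $p$. Let $\Sigma_s$ be the set of $c\in(0,\infty)^p$ such that $(c,0)$ lies in its closure. Then $\dim\Sigma_s<p$. If $c\notin\Sigma_s$, then $d_\Sigma$ is bounded from below along the path for small $\delta$.

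For (c), near the origin $\Sigma$ is a finite union of arcs $\epsilon_2=c\,\epsilon_1^r(1+o(1))$ by Puiseux's theorem. Along a sequence as in the statement we thus have $\liminf d_\Sigma>0$.
\end{proof}

\section{Unrestricted limits of point residues}\label{point}
Now let $p=n$, let $f$ be holomorphic near a closed ball $\bar\B\subset\C^n$ centered at $0$, and assume that $f^{-1}(0)=\{0\}$. If $P$ is a small polydisc, then $f\colon\B\cap f^{-1}(P)\to P$ is a branched covering, say of degree $\mu$. Its set $D$ of critical values is a hypersurface or empty. A torus $\{|w_j|^2=\epsilon_j\}$ meets $D$ in a set of dimension less than $n$, and
\begin{equation}\label{trace}
I_k^\varphi(\epsilon)=\pm\int_{|w_j|^2=\epsilon_j}\frac{f_*\varphi}{(w_1\cdots w_n)^k}.
\end{equation}
Here $f_*\varphi$ is the sum of the pull-backs of $\varphi$ under the local inverses of $f$, and the sign depends only on $n$. The tubes form a subanalytic family of $n$-dimensional sets, so their volumes are uniformly bounded. Hence \eqref{trace} is absolutely convergent and defines $I_k^\varphi(\epsilon)$ for every small $\epsilon$.

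\begin{thm}\label{crit}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] For all $k$ and all $\varphi\in\D_{n,0}(\B)$, $I_k^\varphi(\epsilon)\to R_k.\varphi$ as $\epsilon\to0$ unrestrictedly.
\item[(ii)] For all $k$ and $\varphi$, $I_k^\varphi(\epsilon)$ is bounded on the set of small $\epsilon$ for which $T(\epsilon)$ contains no critical point of $f$.
\item[(iii)] The germ of $D$ at $0$ is binomial in the sense of \eqref{binom}.
\end{itemize}
If they fail, then for every $M\geq1$ there are $k$, $\varphi$ and a non-decreasing $\chi\in C^M$, equal to $0$ near $0$ and to $1$ near $\infty$, such that \eqref{smooth} is unbounded as $\epsilon\to0$.
\end{thm}

Clearly (i) implies (ii). The other two implications use the following construction. Put $q=\mu!$. Let $\nu_1,\ldots,\nu_n$ be a basis of $\Z^n$ such that $\nu_1,\ldots,\nu_l$ have non-negative entries and their sum has positive entries. With $t=(t_1,\ldots,t_l)$ and $s=(s_{l+1},\ldots,s_n)$, define $w=\Psi(t,s)$ by
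\[
w_j=\prod_{i\leq l}t_i^{q\nu_{ij}}\prod_{i>l}s_i^{\nu_{ij}}.
\]
Then $t_i^q$ and $s_i$ are Laurent monomials in $w$, and $\Psi(0,s)=0$. The map $\Psi$ takes each torus onto a torus as a covering of degree $q^l$.

\begin{lemma}\label{jung}
Let $\Omega\subset(\C^*)^{n-l}$ be a ball, and assume that $\Psi(t,s)\in P\setminus D$ when $s\in\Omega$ and all $0<|t_i|<b$. Then there are holomorphic maps $Z^1,\ldots,Z^\mu\colon\{|t_i|<b\}\times\Omega\to\B$ with $f\circ Z^\tau=\Psi$, whose values are distinct when $t_1\cdots t_l\neq0$. In particular $Z^\tau(0,s)=0$.
\end{lemma}

\begin{proof}
The monodromy of the pulled back covering around $t_i=0$ is the $q$th power of a permutation of $\mu$ elements, so it is trivial. The resulting sections are bounded and hence extend across $t_1\cdots t_l=0$.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
Subdivide $[0,\infty)^n$ into finitely many cones, each generated by a basis $\nu_1,\ldots,\nu_n$ of $\Z^n$, such that none of the linear forms $m$ in \eqref{binom} changes sign on any cone; see \cite[Section 2.6]{F}. Fix $k$, and choose $N\geq qk\sum_{i,j}\nu_{ij}$ for all these bases. If $\varphi$ is holomorphic near $0$, then so is $f_*\varphi$, and \eqref{trace} is independent of $\epsilon$. After subtracting such a form we may assume that $\varphi=\phi\,dz$, where all purely holomorphic derivatives of $\phi$ of order at most $N$ vanish at $0$. We claim that then every sequence $\epsilon\to0$ has a subsequence along which $I_k^\varphi(\epsilon)\to0$. This shows that the unrestricted limit exists, and it must then equal the limit along admissible paths.

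Passing to a subsequence, we have $-\log\epsilon=\sum x_i\nu_i$ with $x_i\geq0$ and a fixed basis, where $x_i\to\infty$ for $i\leq l$ and $x_i$ converges for $i>l$. Since all $\epsilon_j\to0$, the vector $\nu_1+\cdots+\nu_l$ has positive entries. The torus in \eqref{trace} is the image under $\Psi$ of a torus $\{|t_i|=\rho_i,\,|s_i|=r_i\}$, where $\rho\to0$ and $r$ stays in a compact subset of $(0,\infty)^{n-l}$.

In each monomial $w^m\circ\Psi$ the exponents of the $t_i$ are all non-negative or all non-positive. So the monomial either is independent of $t$, or tends to $0$ or $\infty$ as $t\to0$, locally uniformly in $s$. By \eqref{binom} there is thus $b>0$ such that Lemma \ref{jung} gives maps $Z^\tau$ on $\{|t_i|<3b\}$ near every relevant $s$ outside finitely many binomial hypersurfaces. These hypersurfaces meet each torus $\{|s_i|=r_i\}$ in a null set. Let $J^\tau$ be the Jacobian of $Z^\tau$ with respect to $(t,s)$. Then
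\begin{equation}\label{prod}
I_k^\varphi(\epsilon)=\pm q^{-l}\int_{|s_i|=r_i}\Big(\sum_\tau\int_{|t_i|=\rho_i}\phi(Z^\tau)J^\tau\frac{dt}{t^\gamma}\Big)\frac{ds}{s^{\gamma'}},
\end{equation}
where $t^\gamma s^{\gamma'}=(w_1\cdots w_n)^k$. Note that $\gamma_i\geq1$ and $|\gamma|=\sum\gamma_i\leq N$.

For a smooth function $\Phi$ on $\{|t_i|\leq b\}$, Taylor's formula in one variable at a time gives
\[
\Big|\int_{|t_i|=\rho_i}\Phi\,\frac{dt}{t^\gamma}-\frac{(2\pi i)^l}{(\gamma-1)!}\frac{\partial^{\gamma-1}\Phi}{\partial t^{\gamma-1}}(0)\Big|\leq C|\rho|\,\|\Phi\|_N.
\]
Take $\Phi=\phi(Z^\tau)J^\tau$. The derivative at $0$ vanishes, since $Z^\tau$ is holomorphic and $Z^\tau(0,s)=0$. The $Z^\tau$ are uniformly bounded, so Cauchy's estimates show that the sum in \eqref{prod} is at most $C|\rho|\mathcal M(s)$ in modulus, where
\[
\mathcal M(s)=\sum_\tau\int_{|t_i|=2b}|J^\tau|\,|dt|.
\]
The integral of $\mathcal M$ over $\{|s_i|=r_i\}$ is $q^l$ times the integral of $|dz_1\wedge\cdots\wedge dz_n|$ over a tube, and so it is uniformly bounded. Hence $I_k^\varphi(\epsilon)=\mathcal O(|\rho|)$.
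\end{proof}

For the converse, assume that $D$ is not binomial. Let $h$ be an equation for its germ. Then $h$ has an irreducible factor $h_0$ whose zero set $D_0$ is not a coordinate hyperplane and lies in no binomial hypersurface. The Newton polyhedron of $h_0$ has more than one vertex, so it has a compact edge. The normal fan of $h$ refines that of $h_0$. Hence there is a relatively open rational cone of dimension $n-1$ in $(0,\infty)^n$ on which the initial parts of $h$ and $h_0$ are constant, and that of $h_0$ is not a monomial. Choose $\nu_1,\ldots,\nu_{n-1}$ in this cone so that they extend to a basis $\nu_1,\ldots,\nu_n$ of $\Z^n$. To do so, complete a primitive vector $\nu_1$ in the cone to a basis of the lattice in its span, and add large multiples of $\nu_1$ to the other vectors.

With $l=n-1$ we now have a single variable $s$, and
\[
h\circ\Psi=t^{\kappa}\big(Q(s)+\mathcal O(|t|)\big),\qquad h_0\circ\Psi=t^{\kappa_0}\big(Q_0(s)+\mathcal O(|t|)\big).
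\]
Here $Q$ and $Q_0$ are non-zero Laurent polynomials, $Q_0$ divides $Q$, and $Q_0$ has a zero in $\C^*$. After multiplying $s$ by a constant we may assume that $Q_0(1)=0$.

We let $s$ vary in a thin annulus around the unit circle, and we let $r(s)$ be the distance from $s$ to the zeros of $Q$ on that circle. There are $b>0$ and $B\geq1$ such that $\Psi(t,s)\in P\setminus D$ if all $0<|t_i|<b\,r(s)^B$. By Lemma \ref{jung} and Cauchy's estimates,
\begin{equation}\label{series}
Z^\tau(t,s)=\sum_{j\in\mathbb N^{n-1}}Z_j^\tau(s)\,t^j,\qquad|Z_j^\tau(s)|\leq C\big(b\,r(s)^B\big)^{-|j|}.
\end{equation}
The $\mu$ branches are permuted when $s$ goes around a zero $s_0$ of $Q$. So each $Z_j^\tau$ is a single-valued function of $(s_0-s)^{1/q}$ near $s_0$, and by \eqref{series} it is meromorphic.

\begin{lemma}\label{poles}
The orders of the poles of the $Z_j^\tau$ at $s=1$ are unbounded.
\end{lemma}

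\begin{proof}
Put $s=1-\xi^q$, and assume that all $\xi^LZ_j^\tau$ are holomorphic at $\xi=0$ for some $L$. We use \eqref{series} on a small circle $|\xi|=r_0$, together with the maximum principle. It follows that $\xi^LZ^\tau$ extends holomorphically to a polydisc $\{|t_i|<b_0,\,|\xi|\leq r_0\}$. Each coordinate of $Z^\tau$ satisfies a monic equation whose coefficients are bounded holomorphic functions of $\Psi(t,s)$. Hence $Z^\tau$ is bounded, and thus holomorphic, in the polydisc. By the maximum principle in $\xi$ it takes values in $\B$, and so $f\circ Z^\tau=\Psi$ throughout.

The hypersurface $t^{-\kappa_0}h_0\circ\Psi=0$ passes through $(t,s)=(0,1)$. Its germ there has no component in $\{t_1\cdots t_{n-1}=0\}$, because $Q_0\not\equiv0$. Nor is the germ equal to $\{s=1\}$, for then the irreducible germ $D_0$ would lie in the binomial hypersurface $s(w)=1$. So the polydisc contains a point with $t_1\cdots t_{n-1}\xi\neq0$ whose image $w^0$ lies in $D_0$. At this point $(t,\xi)\mapsto w$ is locally biholomorphic. Thus $f$ has $\mu$ different holomorphic sections near $w^0$. Along a section $df$ is invertible, and so different sections cannot meet. Hence $w^0$ has $\mu$ distinct regular preimages, which contradicts $w^0\in D$.
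\end{proof}

\begin{proof}[End of the proof of Theorem \ref{crit}]
We still assume that (iii) fails, and we show that (ii) fails. Let $g_j(s)\in\C^\mu$ be the vector of first coordinates of $Z_j^1,\ldots,Z_j^\mu$. By Lemma \ref{poles} we may number the coordinates so that the $g_j$ have poles of unbounded order. The Hermitian products $\langle g_j,g_m\rangle$ are single-valued. For $g_j\not\equiv0$ we have, as $s\to1$ in $|s|<1$,
\[
g_j(s)=(1-s)^{-a_j}\big(v_j+o(1)\big),\qquad v_j\neq0.
\]
Choose a sequence of multiindices $j$, all congruent modulo $q$, along which $1<a_j\to\infty$ and $v_j/|v_j|$ converges. After discarding finitely many, any two of the $v_j$ have non-zero product. Fix one member $m$ of the sequence, and choose another member $j$ such that
\begin{equation}\label{large}
a_j+a_m-1>2(B+1)|m|+n(M+1).
\end{equation}

Let $\vartheta(s)$ be a polynomial with $\vartheta(1)=1$ such that $\vartheta\langle g_j,g_m\rangle$ is bounded near the other zeros of $Q$ on the unit circle. Then $\vartheta(s)t^{m-j}$ is a Laurent polynomial $\mathcal L(w)$. For every large $k$ there is thus a test form $\varphi$ such that, near $0$,
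\[
\frac{\varphi}{(f_1\cdots f_n)^k}=\mathcal L(f)\,|z_1|^2\,\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_n}{f_n}.
\]
Consider the tori $|t_i|=\rho_i$, $|s|=e^{-\delta}$, where $\rho=\delta^{B+1}x$ and $x\in(0,1]^{n-1}$. Their images avoid $D$ when $\delta$ is small, and they shrink to $0$ as $\delta\to0$. By \eqref{trace} and \eqref{series}, the corresponding residue integral is
\begin{equation}\label{expansion}
\pm(2\pi i)^n\sum_{\lambda\in\mathbb N^{n-1}}\rho^{2\lambda}A_\lambda(\delta),\qquad
A_\lambda(\delta)=\int_{|s|=e^{-\delta}}\vartheta\,\langle g_{\lambda+j-m},g_\lambda\rangle\frac{ds}{2\pi is}.
\end{equation}
Here $g_\lambda=0$ if $\lambda$ has a negative entry. By \eqref{series} there is $b_1>0$ such that
\begin{equation}\label{Abound}
|A_\lambda(\delta)|\leq C(b_1\delta^B)^{-2|\lambda|-|j|}.
\end{equation}
The terms with $|\lambda|>B|j|+|m|$ therefore have a bounded sum as $\delta\to0$. The remaining terms form a polynomial in $x$ of fixed degree. If \eqref{expansion} is bounded, then so are the coefficients of this polynomial, and in particular
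\begin{equation}\label{upper}
|A_m(\delta)|\leq C\delta^{-2(B+1)|m|}.
\end{equation}

On the other hand, the part of the circle away from $s=1$ gives a bounded contribution to $A_m$. Near $s=1$ we substitute $s=e^{-\delta(1+iu)}$. By dominated convergence and Cauchy's beta integral,
\begin{align}\label{beta}
\lim_{\delta\to0}\delta^{a_j+a_m-1}A_m(\delta)
&=\frac{\langle v_j,v_m\rangle}{2\pi}\int_\R\frac{du}{(1+iu)^{a_j}(1-iu)^{a_m}}\\
&=\langle v_j,v_m\rangle\frac{2^{1-a_j-a_m}\Gamma(a_j+a_m-1)}{\Gamma(a_j)\Gamma(a_m)}\neq0.\nonumber
\end{align}
By \eqref{large} this contradicts \eqref{upper}. Hence (ii) fails.

For the last statement we keep $k$ and $\varphi$. Let $\psi(u)=c(\eta^2-u^2)_+^M$, with $\eta$ small and $\int\psi=1$, and put $\chi(e^u)=\int_{-\infty}^u\psi$. By \eqref{fubini}, the integral \eqref{smooth} equals
\[
\int I_k^\varphi(\epsilon_1e^{u_1},\ldots,\epsilon_ne^{u_n})\,\psi(u_1)\cdots\psi(u_n)\,du.
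\]
Multiplying the $\epsilon_i$ by $e^{u_i}$ adds linear forms $\ell_0(u)$ and $\ell(u)$ to $\delta$ and $\log\rho$, respectively. Let $-\eta_0$ be the minimum of $\ell_0$ on $[-\eta,\eta]^n$. Take the $\epsilon$ that corresponds to $\rho=\delta^{B+1}x$ and $|s|=e^{-\delta-\eta_0}$. Then \eqref{smooth} has the form \eqref{expansion}, with $A_\lambda$ replaced by
\[
\tilde A_\lambda(\delta)=\int A_\lambda\big(\delta+\eta_0+\ell_0(u)\big)\,e^{2\lambda\cdot\ell(u)}\psi(u_1)\cdots\psi(u_n)\,du.
\]
These satisfy \eqref{Abound} with a smaller $b_1$. So if \eqref{smooth} were bounded, $\tilde A_m$ would satisfy \eqref{upper}. By \eqref{beta}, the real part of $A_m/\langle v_j,v_m\rangle$ is positive on the whole range of integration when $\eta$ and $\delta$ are small. The points within distance $\delta$ of a corner where $\ell_0=-\eta_0$ carry mass at least $c\,\delta^{n(M+1)}$. Hence $|\tilde A_m(\delta)|\geq c\,\delta^{1-a_j-a_m+n(M+1)}$, and \eqref{large} again gives a contradiction.
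\end{proof}

\section{The Passare-Tsikh example and some others}\label{examples}
The map in \cite{PT} is $f=(z_1^4,\,z_1^2+z_2^2+z_1^3)$. Its discriminant contains the curve $u\mapsto(u^4,u^2+u^3)$. This curve is not binomial, since $w_2^2/w_1=(1+u)^2$ is not constant on it. Without the term $z_1^3$ the discriminant is binomial, and the unrestricted limit exists for all $k$. The same holds for every finite weighted homogeneous map of $\C^2$ with positive weights, whose discriminant is a finite union of closures of $\C^*$-orbits. For homogeneous pairs this may well be known; cf.\ \cite{Bj}. In $\C^3$ homogeneity does not help. The discriminant of $(z_1^2,\,z_2^2,\,z_1^2+z_2^2+z_3^2)$ contains the plane $w_3=w_1+w_2$, so some of its residue integrals are unbounded.

We next show that $\Sigma$ cannot in general be a finite union of hypersurfaces $\epsilon^m=c$. Let $f=(z_1,\,z_2,\,z_3^2+z_1+z_2+z_1^2)$. With $w=f(z)$, put
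\[
s_i=w_i/w_3,\qquad L=1-s_1-s_2,\qquad u=w_1^2/w_3,
\]
so that $z_3^2=w_3(L-u)$. We integrate $u^{-7}|z_3|^2\bigwedge_j df_j/f_j$, which is an integrand as in \eqref{resint} with $k=15$, over the tube
\[
|w_3|=\delta^3,\qquad|s_1|=(1-\delta)x,\qquad|s_2|=(1-\delta)(1-x),
\]
where $0<x<1$ is fixed. On this tube $|L|\geq\delta$ and $|u|\leq\delta^3$. Write $(1-v)^{1/2}=\sum b_lv^l$ and $(1-v)^{-13/2}=\sum c_lv^l$, and let $[\,\cdot\,]$ denote the mean value over the arguments of $s_1$ and $s_2$. The integral is a non-zero constant times
\[
\delta^3\sum_{l\geq0}b_{l+7}b_l\,|u|^{2l}\,\big[L^{-13/2-l}\bar L^{1/2-l}\big].
\]
In the sum, the terms with $l\geq1$ add up to $\mathcal O(\delta^{-2})$. For $r\geq1$ we have $c_rb_r\leq-cr^4$. By the Cauchy-Schwarz inequality, $[|s_1+s_2|^{2r}]\geq(1-\delta)^{2r}/(r+1)$. Hence
\[
\big[L^{-13/2}\bar L^{1/2}\big]=\sum_{r\geq0}c_rb_r\big[|s_1+s_2|^{2r}\big]\leq1-c\,\delta^{-4},
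\]
and the residue integral has modulus at least $c/\delta$. By Theorem \ref{main}, $d_\Sigma\to0$ along each of these paths. So $\Sigma$ is asymptotic to every ray of the cone $\sqrt{\epsilon_1}+\sqrt{\epsilon_2}=\sqrt{\epsilon_3}$. A hypersurface $\epsilon^m=c$ is asymptotic to only finitely many of them.

Finally, it is not enough to let $\Sigma$ be the set of critical values of $(|f_j|^2)_j$. The map $f=(z_1,\,z_1+z_2^2+z_1^2z_3)$ defines a complete intersection in $\C^3$ and is a submersion where $z_1\neq0$, so all its tubes are smooth. Here $z_2^2=w_2(L-uz_3)$, with $L=1-w_1/w_2$ and $u=w_1^2/w_2$. Let $\phi\geq0$ be a non-zero test function in the unit disc, and integrate
\[
u^{-7}|z_2|^2\,\bar z_3^7\phi(z_3)\,\frac{df_1}{f_1}\wedge\frac{df_2}{f_2}\wedge dz_3\wedge d\bar z_3
\]
over the tube $|w_2|=\delta^3$, $|w_1|=(1-\delta)\delta^3$. For fixed $z_3$ we get the sum above, with $s_2=0$ and $uz_3$ in place of $u$, multiplied by $|z_3|^{14}\phi(z_3)$. The residue integral therefore again has modulus at least $c/\delta$.

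\end{document}
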